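\documentclass[pre,preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\G}{{\cal G}}

\begin{document}
\title{Coin Tossing as a Mixing Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stick bouncing elastically between two parallel walls is a Bernoulli
billiard, and the memory of its orientation has been thought to fade
exponentially. We determine the decay law for every radius of gyration and,
apart from an explicit discrete set, for every wall separation which lets the
stick turn over. Unless the corner angle of the billiard divides $\pi$, past
and future outcomes become independent exponentially fast. If it does divide
$\pi$, as for the uniform stick and the dumbbell, the exponential law is
false. The probability of seeing the same face after $n$ collisions then
approaches $1/2$ like $n^{-5}$, with a coefficient which we find in closed
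form.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

A chaotic system forgets its initial state, but the Bernoulli property does
not say how quickly. The isomorphism with a sequence of independent trials may
be very indirect, and the outcomes actually observed may stay correlated for a
long time. For a coin it is this time which matters. Balazs, Chatterjee and
Jackson \cite{bcj} showed that a rigid body bouncing elastically between two
parallel walls is a billiard. They modelled a coin by a stick, found that its
billiard has convex walls, and concluded from \cite{go} that coin tossing is
Bernoulli. They also asserted, on the evidence of simulations with a very
eccentric ellipse, that the probability $P(n)$ of seeing the same face after
$n$ collisions tends to $1/2$ exponentially. Our purpose is to find the true
law for the stick and to prove it.

The answer depends on the moment of inertia. The billiard has corners, which
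correspond to the stick lying flat against a wall, and the curvature of its
boundary vanishes there. For most sticks a nearly flat landing cannot be
repeated indefinitely. We then prove much more than the exponential law for
$P(n)$: the whole past record of heads and tails becomes independent of the
whole future record at an exponential rate. If the corner angle is $\pi/m$,
however, a stick which lands flat strikes the wall $m$ times and leaves in such
a way that it lands flat again. Motions close to these last long enough to
give $P(n)-1/2$ a tail of order $n^{-5}$. The exceptions include the two most
natural sticks, the dumbbell ($m=2$) and the uniform stick ($m=3$).

The equivalence found in \cite{bcj} has been extended to three dimensions
\cite{cjb}, and has been used to bound the number of impacts of a dumbbell on
a floor \cite{bbkz}. We know of no proof of any decay rate for the coin.
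Exponential decay in dispersing billiards is due to Young \cite{young} and,
for unbounded flights, to Chernov \cite{chernov}. Corners were treated by De
Simoi and T\'oth \cite{dst}, and corners together with unbounded flights by
Brown and N\'andori \cite{bn}. All of these works need curvature bounded away
from zero. Chernov and Zhang \cite{cz} studied smooth walls with flat points.
When a periodic orbit joins two points of cubic flatness they obtain the upper
bound $n^{-5}(\ln n)^6$, so the exponent $5$ already occurs in their work. They
also remark, without a detailed proof, that the decay is exponential if no
periodic orbit meets only flat points. The stick has corners, flat points and
unbounded flights at once, and its slow orbits are created by multiple
reflections in the corners.

Since a ray can graze a wall at a point of zero curvature, the usual
distortion estimates are not available. We use densities of bounded variation
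instead, as Rychlik \cite{rychlik} did for interval maps. Families of unstable
curves and their growth are standard \cite{cm}. Our way of measuring averages
over curves, and of comparing nearby curves, is adapted from Demers, Liverani
and Zhang \cite{dlz}. The removal of a window around the flat points follows
\cite{cz}, and the separate treatment of strongly expanded pieces follows
\cite{dst}. That trapped orbits should supply the leading term is familiar from
renewal theory \cite{sg}.

Section \ref{coll} states the two decay laws and collects the geometry of the
billiard. Section \ref{flat} analyzes repeated flat landings. Both laws are
proved in section \ref{decor}, and section \ref{concl} describes what remains
open. Two estimates of variation are proved in the Appendix.

\section{Collision Equations}
\label{coll}

\subsection{The Two Decay Laws}

Let the stick have length $2L$, radius of gyration $\kappa$, and its center of
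mass at its midpoint. Let the walls be a distance $H>2L$ apart, and put
$a=L/\kappa$ and $h=H/\kappa$. If $x$ is the angle between the stick and the
walls and $\kappa\eta$ is the height of its center, the motion is the billiard
in the strip \cite{bcj}
\begin{equation}
Q:\qquad a|\sin x|\le\eta\le h-a|\sin x| .
\end{equation}
With $x$ taken modulo $2\pi$, the boundary consists of four convex hills, each
of length $\Omega=\int_0^\pi(1+a^2\cos^2x)^{1/2}dx$. They meet in four corners
of angle $2\beta$, where $\cot\beta=a$. The curvature $K$ is positive except at
the corners. At arclength $\xi$ from a corner,
\begin{equation}
K=b\,\xi+O(\xi^3),\qquad b=\frac{a}{(1+a^2)^2}.
\label{curv}
\end{equation}

A collision is described by the arclength $r$ and the angle of reflection
$\varphi$. The collision map $T$ preserves the probability measure
$d\mu=\cos\varphi\,dr\,d\varphi/8\Omega$. The face shown at the $n$th collision
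is $S_n=\operatorname{sign}\cos x_n$, and the {\em flip\/} $x\to x+\pi$ is a
symmetry which reverses it. Thus the probability that a head at one collision
is followed by a head $n$ collisions later is
\begin{equation}
P(n)=\frac12+\frac12\int S_0S_n\,d\mu .
\label{P}
\end{equation}
By symmetry it does not matter at which wall we start. A stronger measure of
memory is the total variation distance $\Delta(n)$ between the joint law of
$(S_i)_{i\le0}$ and $(S_i)_{i\ge n}$ and the product of their separate laws.

A segment in $Q$ joining two corners will be called a {\em flat flight}. Its
inclination to the vertical and its length are
\begin{equation}
\psi_j=\arctan(\pi j/h),\qquad \ell_j=(h^2+\pi^2j^2)^{1/2},
\end{equation}
where $j$ is an integer with $|\psi_j|\le\beta$, that is, $|j|\le H/\pi L$. We
shall prove the following two statements.

{\em Law A.\/} Suppose that $\pi/2\beta$ is not an integer, and that
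\begin{equation}
\psi_j+\psi_{j'}\not\equiv\pi\pmod{2\beta}
\qquad\text{for all } |j|,|j'|\le H/\pi L .
\label{generic}
\end{equation}
Then there are $C,c>0$ such that
\begin{equation}
\Delta(n)\le Ce^{-cn},\qquad |P(n)-1/2|\le Ce^{-cn}.
\label{lawA}
\end{equation}
The correlations of all H\"older functions of $(r,\varphi)$ also decay
exponentially.

{\em Law B.\/} Suppose that $2\beta=\pi/m$ with $m$ an integer, and that
$H/\pi L$ is not an integer. Then
\begin{equation}
P(n)-\frac12=\frac{A\,m}{4\Omega b^2\,n^5}
\sum_{|j|<H/\pi L}\frac{\cos^4m\psi_j}{\ell_j^3}
\sum_{l=0}^{m-1}(-1)^{j\lfloor(n+l)/m\rfloor}+o(n^{-5}),
\label{lawB}
\end{equation}
where
\begin{equation}
A=\frac{819}{20}\,I^6,\qquad I=\int_0^\infty\frac{dy}{\sqrt{1+y^3}} .
\label{A}
\end{equation}

Condition (\ref{generic}) always holds for $H<\pi L$. It excludes only finitely
many $H$ in any bounded range, because $\psi_j+\psi_{j'}$ is analytic in $h$
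and tends to $0\not\equiv\pi$ as $h\to\infty$. The double sum in (\ref{lawB})
is positive when $2m$ divides $n$, and for all $n$ when $H<\pi L$. For the
uniform stick we have $a=\sqrt3$ and $m=3$, and for $2L<H<\pi L$ the law reads
$P(n)-1/2\sim192A/(\Omega h^3n^5)$.

\subsection{Fronts}
\label{fronts}

Fix a small $\delta_0>0$. We {\em mark\/} the corners, the summits of the
hills, and the points with $\xi=\delta_0$. The marked points divide the
boundary of the infinite strip into arcs. The {\em itinerary\/} of an orbit is
the sequence of arcs which it hits, up to a common translation by a multiple
of $2\pi$. It determines the sequence $S_n$.

Let $M$ be the set of collisions with $\xi>\delta_0$. It is a finite union of
rectangles in $(r,\varphi)$, one for each of its arcs. We write $\nu$ for the
return time to $M$ and $F=T^\nu$ for the return map. On $M$ we have
$K\ge s_0>0$, and a flight which begins or ends in $M$ has length at least
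$\tau_0>0$. The letters $C$ and $c$ denote positive constants which depend only
on $Q$ and $\delta_0$ unless we say otherwise.

A narrow beam leaving a wall has width $q=\cos\varphi\,dr$ and angular spread
$\alpha=K\,dr+d\varphi$. If signs are reversed at each reflection, a flight of
length $\tau$ and a collision act respectively by \cite{cm}
\begin{equation}
q\to q+\tau\alpha,\qquad\qquad \alpha\to\alpha+Rq,\quad R=2K/\cos\varphi .
\label{beam}
\end{equation}
A {\em front\/} is a one-parameter family of rays with $q,\alpha\ge0$. Every
increasing path in the $(r,\varphi)$ plane is a front, and fronts remain
fronts. At each later collision
\begin{equation}
d\varphi/dr=K+B\cos\varphi ,
\label{slope}
\end{equation}
where $B$ is the incoming value of $\alpha/q$. Hence $r$ and $\varphi$ both
vary monotonically there. We denote by $J$ the factor by which $\alpha$ grows.
Each return to $M$ contributes at least $\Lambda=1+2s_0\tau_0$ to $J$.

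Fronts have a useful {\em ordering property}. The strip is simply connected,
and the rays of a front are disjoint chords of it. Their endpoints are
therefore ordered along the boundary. If two of them end on the same arc, so do
all the rays between them, and these form a new front. By induction, the rays
with a given finite itinerary form an interval. Moreover, we may order all
orbits which leave a given arc by comparing their positions along the boundary
at the first collision where their arcs differ, or at the last collision if
the itineraries agree, the direction being reversed at every collision. This
order is strictly monotone along every front.

By a {\em curve\/} $W$ we shall mean the graph of a smooth function
$\varphi(r)$, lying in one rectangle of $M$, whose slope $s$ satisfies
$s_0\le s\le\max K+1/\tau_0$ and $\Var s\le1$. It carries the measure $dr$, of
total mass $|W|$. The intervals of $W$ on which the itinerary is constant up to
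the $N$th return are the {\em pieces\/} of $F^N$.

We need to know that $T$ is mixing. Because $K$ vanishes at the corners, we
take this from the local ergodic theorem for semi-dispersing billiards
\cite{kss} rather than from \cite{go}. Call an orbit segment sufficient if it
has a regular collision with $K>0$. For a plane table without cusps, the
theorem assumes that almost every orbit issuing from a singularity (a corner or
a tangency) is thereafter regular and sufficient, that there are finitely many
tangencies with $K=0$, and that finitely many segments of bounded length join
two singularities. It asserts that a point whose orbit is sufficient and has at
most one singularity has a neighborhood in which almost all points are linked
by Hopf chains of stable and unstable manifolds. Such a neighborhood lies in
one ergodic component of each power of $T$.

Here $K>0$ at all regular collisions, and the orbits issuing from a singularity
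form fronts, which are cut at finitely many points in a bounded time. So the
hypotheses hold, and the theorem applies outside a countable set. All the
collisions on one hill thus lie in one ergodic component of any given power of
$T$. The map $T$ permutes these components, and it sends a set of positive
measure from each hill to each of the other three. Every power of $T$ is
therefore ergodic. As the Lyapunov exponents are nonzero, $T$ is mixing by the
spectral decomposition theorem \cite{ks}.

\subsection{Corners}
\label{corners}

A {\em cluster\/} is a maximal sequence of consecutive collisions within
$\delta_0$ of one corner. Its collisions alternate between the two walls. Let
$\chi\in(0,\pi)$ be the angle between the ray and the tangent to the wall which
points toward the corner, so that $\cos\varphi=\sin\chi$. From one collision to
the next, $\chi$ increases by the angle between the two tangents. Thus
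\begin{equation}
2\beta<\chi'-\chi<2\beta+O(\delta_0^2).
\label{chi}
\end{equation}
The size of a cluster is therefore bounded (compare \cite{bbkz}). Also, the
total increase of $\chi$ is within $O(\delta_0^2)$ of a multiple of $2\beta$
which is strictly less than $\pi$. For small $\delta_0$ and $c_0$ it follows
that {\em at most one collision in a cluster has\/} $\cos\varphi<c_0$.

Flights which begin or end in a cluster have bounded length. By compactness,
a flight between two clusters is close to a flat flight when $\delta_0$ is
small. If three consecutive clusters occurred for arbitrarily small
$\delta_0$, then in the middle one $\chi$ would start near $\beta\pm\psi_j$ and
end near $\pi-\beta\pm\psi_{j'}$. By (\ref{chi}) this contradicts
(\ref{generic}). Let $\nu_0$ exceed the number of collisions in any two
clusters. Under the hypotheses of Law A we have shown that $\nu\le\nu_0$.

\section{Flat Landings}
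\label{flat}

In this section we assume the hypotheses of Law B, so that $2\beta=\pi/m$ and
$|\psi_j|<\beta$ for every flat flight.

{\em The map near a flat flight\/}: Consider a ray close to a flat flight of
length $\ell=\ell_j$. Let $p$ be its signed distance from the corner ahead, and
$p-u$ its signed distance from the corner behind. It makes the angle
$\arcsin(u/\ell)$ with the flat flight, so that
$\cos\varphi\,dr\,d\varphi=(1+O(u^2))\,dp\,du/\ell$. By (\ref{chi}), for
$p\ne0$ it has exactly $m$ collisions near the corner, at angles close to
\[
\chi_l=\beta\pm\psi_j+l\pi/m,\qquad l=0,\ldots,m-1 .
\]
These are bounded away from $0$ and $\pi$. The ray then leaves close to a flat
flight with the same $|j|$.

If the walls were straight, unfolding would leave the ray unchanged, and the
collisions would occur at $\xi_l=|p|/\sin\chi_l$. By (\ref{curv}), the true
wall is displaced by $O(\xi^3)$ and turned through $b\xi^2/2+O(\xi^4)$. Each
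collision therefore bends the unfolded ray away from the corner by
$b\xi_l^2(1+O(|p|+|u|))$, and changes its distance from the corner by
$O(|p|^3)$. Since $\sum_l\sin^{-2}\chi_l=m^2/\cos^2m\psi_j$, the next flight is
given by
\begin{equation}
u'=u+Gp|p|\,\bigl(1+O(|p|+|u|)\bigr),\qquad p'=p+u'+O(|p|^3),
\qquad G=\frac{b\,m^2\ell}{\cos^2m\psi_j}.
\label{map}
\end{equation}
A {\em run\/} is a sequence $(p_i,u_i)\ne(0,0)$, $1\le i\le n$, of consecutive
flights between clusters. If $p_ip_{i+1}\le0$, then $u_{i+1}\ne0$, and by
induction in (\ref{map}) all later $p$ and $u$ have the sign of $u_{i+1}$. Thus
{\em $p$ vanishes or changes sign at most once in a run}.

{\em Duration of a run\/}: In the variables $y=Gp/w^2$ and $\dot y=Gu/w^3$,
equation (\ref{map}) is a difference scheme of step $w$ for
\begin{equation}
\ddot y=y|y| .
\label{ode}
\end{equation}
As $w\to0$ it converges, in either direction of time, on every compact
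interval on which the solution exists. The energy ${\cal E}=\dot
y^2/2-|y|^3/3$ is conserved. The nonzero solutions with ${\cal E}=0$ are
$\pm6/(t-t_0)^2$. For each ${\cal E}\ne0$ there are two orbits, and they run
from infinity to infinity in the time
\begin{equation}
\sqrt2\;3^{1/3}\,I_\pm\,|{\cal E}|^{-1/6},
\label{life}
\end{equation}
where $\pm$ is the sign of ${\cal E}$. In terms of the beta function,
$I_+=I=\frac13{\rm B}(\frac13,\frac16)$ and
$I_-=\int_1^\infty(y^3-1)^{-1/2}dy=\frac13{\rm B}(\frac16,\frac12)
=\frac{\sqrt3}2I$.

Call $\max(|Gp|^{1/2},|Gu|^{1/3})$ the size of a flight. Every nonzero solution
of (\ref{ode}) is unbounded. By compactness, a flight of small size $w$ is
therefore preceded or followed, within $C/w$ steps, by one of size at least
$2w$. Repeating this and summing the geometric series, we reach an end of the
run within $2C/w$ steps. Hence
\begin{equation}
|p_i|\le C\,i_*^{-2},\qquad|u_i|\le C\,i_*^{-3},\qquad i_*=\min(i,n+1-i).
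\label{apriori}
\end{equation}

Now take $w=1/n$, and consider the flights which are in the middle of a run of
length $n$. By (\ref{apriori}) they form a bounded set in the $(y,\dot y)$
plane. A given point belongs to this set for large $n$ if its solution exists
on $[-\frac12,\frac12]$. By (\ref{apriori}) again, it does not if its solution
blows up inside this interval. The remaining points have zero area. Since
$dy\,d\dot y=d{\cal E}\,dt$, dominated convergence and (\ref{life}) give the
limiting area
\[
2\sum_\pm\int_0^\infty\bigl(\sqrt2\,3^{1/3}I_\pm{\cal E}^{-1/6}-1\bigr)_+
d{\cal E}=\frac{144}5\,(I_+^6+I_-^6)=A .
\]
For each corner and each $j$, the runs of length $n$ thus have measure
\begin{equation}
\frac{A+o(1)}{8\Omega\,\ell\,G^2\,n^5}.
\label{runs}
\end{equation}
By the invariance of $\mu$, it does not matter which flight or collision of the
run is used to label it.

{\em Expansion in a run\/}: Suppose that the run starts at the first cluster
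after a visit to $M$. Its first flight then has size at least $c$, for
otherwise it could be continued backward. We claim that
\begin{equation}
G\,|p_i|\,i^2\to6\qquad\text{as } i\to\infty \text{ and } n/i\to\infty ,
\label{six}
\end{equation}
uniformly over such runs. To see this, rescale any sequence of them with
$w=1/i$. By (\ref{apriori}), a subsequence converges to a solution of
(\ref{ode}) on $0<t<\infty$. This solution cannot extend to $t=0$, since the
size of the first flight would then tend to zero. So it is $\pm6/t^2$, which
proves the claim.

The values of $R$ in the cluster after flight $i$ add up to
$2G|p_i|(1+o(1))/\ell$. By (\ref{beam}) and (\ref{six}), there is a constant
$i_1$ such that, for $i_1\le i\le n/i_1$, the width and spread of a front grow
at least as fast as $q_i$ and $q_{i+1}-q_i$ in an increasing solution of
$q_{i+1}-2q_i+q_{i-1}=11.5\,q_i/i^2$. Since $3.9\times2.9<11.5$, the sequence
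$i^{3.9}$ is a subsolution when $i_1$ is large. A front which left $M$ with
spread $\alpha_0$ thus has, from flight $\lfloor n/i_1\rfloor$ on,
\begin{equation}
q\ge c\,n^{3.9}\alpha_0,\qquad\alpha\ge c\,n^{2.9}\alpha_0 .
\label{expand}
\end{equation}

By (\ref{apriori}) and (\ref{six}), $p_i$ keeps its sign for
$i_1\le i\le n/i_1$. The points of a curve $W$ which begin a run of length $n$
therefore have boundedly many itineraries up to flight $\lfloor n/i_1\rfloor$.
For each itinerary, the direction of that flight is monotone in $r$. At the
points in question it lies in a range $O(n^{-3})$, and its derivative is at
least $cn^{2.9}$. Consequently
\begin{equation}
E(Y):=\sup_W\int_{W\cap\{\nu>Y\}}dr\le C\,Y^{-5.9}.
\label{tail}
\end{equation}
Under the hypotheses of Law A, of course, $E(Y)=0$ for $Y\ge\nu_0$.

\section{From expansion to decorrelation}
\label{decor}

We now treat both laws together. The Appendix shows that for every curve $W$
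\begin{equation}
\sum_V\nu(V)\Var\bigl(1_VJ^{-\sigma}\bigr)\le C,\qquad\sigma=9/10 ,
\label{onestep}
\end{equation}
where $V$ ranges over the pieces of $F$. The indicator $1_V$ means that the
jumps at the ends of $V$ are counted. It also shows that on each piece, for any
front leaving $M$,
\begin{equation}
\sum_{i=1}^{\nu}\bigl[\Var\tau_i+\Var(1+R_i)^{-1}\bigr]\le C .
\label{data}
\end{equation}

{\em Images of curves\/}: Consider a piece $V$ of $F^N$, and let $q_e$ and $B$
refer to its last collision. The maps (\ref{beam}) have determinant one, and so
\[
\partial B/\partial R_i=(q_i/q_e)^2,\qquad
\partial B/\partial\tau_i=-(\alpha_i/q_e)^2 .
\]
The initial ratio $q_0/\alpha_0=\cos\varphi/(K+s)$ acts as an addition to the
first flight. If $l$ returns are still to come, both $\alpha_i/q_e$ and
$(1+R_i)q_i/q_e$ are at most $C\Lambda^{-l}$. Summing (\ref{data}) over the
returns gives $\Var B\le C$, uniformly in $N$. By (\ref{slope}), $F^NV$ can be
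cut into a bounded number of curves. We shall do so without comment; it
multiplies variations by at most a constant independent of $N$.

The image of $dr$ on $V$ has a density $\rho_V$, equal to $1/J$ times the ratio
of the final and initial values of $K+s$. Let $v(V)$ be its variation, jumps
included, so that $v(V)\le C\Var(1_V/J)$. Now $1/J$ is a product of $N$
factors, each at most $1/\Lambda$ and of bounded variation. Hence
\begin{equation}
v(V)\le CN\Lambda^{-N}.
\label{each}
\end{equation}
Iteration of (\ref{onestep}) gives $\sum_V\Var(1_VJ^{-\sigma})\le C_N$, and the
chain rule gives
$\Var(1_V/J)\le\sigma^{-1}(\inf_VJ)^{\sigma-1}\Var(1_VJ^{-\sigma})$. Since
$(\inf_VJ)^{-\sigma}\le\Var(1_VJ^{-\sigma})$, we obtain
\begin{equation}
\sum_Vv(V)^\sigma\le C_N,\qquad
\sum_{\inf_VJ>\lambda}v(V)\le C_N\lambda^{\sigma-1}.
\label{high}
\end{equation}

{\em Counting pieces\/}: If $J\le2\lambda$ at some point, then every $R_i$ with
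$i\ge1$ and the total length of its orbit are at most $C\lambda$. Call an orbit
of $N$ returns with these two bounds moderate. We claim that each point $z$ of
a closed rectangle of $M$ has a neighborhood in which the moderate orbits have
at most $CN$ itineraries, with $C$ independent of $N$ and $\lambda$.

There are finitely many candidates. It is thus enough to count the itineraries
followed by a sequence of moderate orbits starting at points $z_k\to z$,
$z_k\ne z$. Along a subsequence these orbits converge to a broken line. We may
also assume that the pair formed by their signed distance and their angle from
this line has a limiting direction $(q,\alpha)\ne0$. This direction obeys
(\ref{beam}) along flights and at collisions which are transversal in the
limit. At a corner such collisions leave it unchanged, since $K=0$ there.

Because $R$ is bounded, a collision can become tangential only at a corner, and
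only with $\xi=O(\cos\varphi)$. The rays entering and leaving it then make the
angle $(1+o(1))\cos\varphi$ with the tangent at the corner, and they pass
within $o(\cos\varphi)$ of the corner. So $q=0$ both before and after such a
collision. By (\ref{beam}), once $q$ has vanished, $q\alpha$ becomes and
remains strictly positive. It follows that $q$ vanishes at most once along the
broken line, and has a constant sign on each side of that place.

The itinerary and the continuation of the line are ambiguous only where the
line hits a marked point. If $q\ne0$ there, its sign selects the first arc. At
a corner the collisions then alternate for as long as the limiting direction
points strictly into the next wall, and this fixes the continuation. If $q=0$
there are boundedly many possibilities. So the itinerary is determined, up to
boundedly many choices, by the first hit at which $q$ has lost its initial
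sign. Finally, there are boundedly many hits between two returns. This is clear
if $\nu\le\nu_0$. In a run, $p$ vanishes at most once, and by (\ref{apriori})
only clusters near the ends can reach $\xi=\delta_0$. The claim follows.

By compactness, a sufficiently short curve has at most $CN$ pieces with
$\inf_VJ\le\lambda$. With (\ref{each}) and (\ref{high}) this gives
$\sum_Vv(V)\le CN^2\Lambda^{-N}+C_N\lambda^{\sigma-1}$. Given $\theta>0$, we
choose first $N$ and then $\lambda$, and find a $\delta>0$ such that
\begin{equation}
\sum_Vv(V)\le\theta\qquad\text{if }|W|\le\delta .
\label{growth}
\end{equation}
By subdivision, the sum is at most $\theta(1+|W|/\delta)$ for any curve. We fix
$\theta$ small and $N$ large compared with the constants which do not depend on
$N$. From now on $C$ may depend on $N$ and $\delta$.

{\em Families\/}: A family $\G$ is a sum or an integral of measures $\rho\,dr$
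on curves, with $\rho\ge0$. We write $|\G|$ for its mass and $Z(\G)$ for the
total of the variations of its densities, jumps included. Since
$\rho=\int_0^\infty1_{\{\rho>t\}}dt$, every family is a superposition of plain
measures $dr$ on curves, with total weight $Z(\G)/2$. Estimates for curves
therefore extend to families. In particular (\ref{growth}) gives
$Z(F^N\G)\le\frac14Z(\G)+C|\G|$, and with (\ref{onestep}) we get
$Z(F^k\G)\le CZ(\G)$ for all $k$.

Let $\G^t_i$ be the image, at time $t+i$, of the part of $\G$ whose first visit
to $M$ at or after time $t$ occurs at $t+i$. Different itineraries are kept on
different curves. A piece of $F^k$ whose last return time is $\nu$ appears for
$\nu$ values of $t$, all at least $k$. The weight $\nu$ in (\ref{onestep}) thus
gives $\sum_{t\le2t_1}\sum_iZ(\G^t_i)\le Ct_1Z(\G)$. Hence for every $t_1\ge1$
\begin{equation}
\sum_iZ(\G_i^t)\le CZ(\G)\qquad\text{for some }t\in[t_1,2t_1].
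\label{stop}
\end{equation}

Similarly, let $\mu_i$ be the image at time $i\ge0$ of the part of $\mu$ which
first visits $M$ at that time. By invariance, $\mu_i$ is the image under $F$ of
$\mu$ restricted to $M\cap\{\nu>i\}$. Slicing $M$ into straight segments of
slope $s_0$ and using (\ref{onestep}), we find
\begin{equation}
\sum_iZ(\mu_i)\le C .
\label{mui}
\end{equation}

Our test functions $f$ depend on finitely many terms of the future itinerary
and satisfy $|f|\le1$. For Law A we require that they have mean zero, and for
Law B that they change sign under the flip. In either case
\begin{equation}
\sum_{i\le i_0}\mu_i(f\circ T^{t-i})=0\qquad(t\ge i_0\ge\nu_0).
\label{zero}
\end{equation}
Indeed, in the first case the sum is the mean of $f$, and in the second every
term vanishes. Put $\gamma=1/20$ and
\begin{equation}
D(t)=\sup_{f,W}\ |W|^{-\gamma}\Bigl|\int_Wf\circ T^t\,dr\Bigr| .
\end{equation}
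This is nonincreasing in $t$. H\"older's inequality gives
\begin{equation}
|\G(f\circ T^t)|\le D(t)\,|\G|^\gamma Z(\G)^{1-\gamma},
\label{holder}
\end{equation}
even if $f$ is changed, or $t$ increased, from one curve to another.

Let $Y$ be a cutoff for the return times, and write $E=E(Y)$. Put $d_k=D(kNY)$
for $k\ge0$. For $k<0$ put $d_k=\sup|W|^{1-\gamma}$, which may replace $D(t)$
in (\ref{holder}) for any function bounded by one. No constant below depends on
$Y$.

{\em Nearby curves\/}: Let $W$ and $W'$ be graphs over the same interval, in
the same rectangle, with $|\varphi-\varphi'|\le\epsilon\le1$. For
$g=f\circ T^t$ with $t\ge kNY$, $k\ge0$, we shall show that
\begin{equation}
\Bigl|\int_Wg\,dr-\int_{W'}g\,dr\Bigr|\le
C\epsilon^{\gamma/10}\sum_{j\ge1}\vartheta^jd_{k-j}+CkE,
\qquad\vartheta=2^{-\gamma/10}.
\label{near}
\end{equation}

The point of $W'$ over $r$ is joined by increasing segments to the points of
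$W$ over $r\pm\epsilon/s_0$, where these exist. It therefore lies between them
in the order of section \ref{fronts}. The orbits with a given itinerary of $N$
returns and with final position below a given value form an interval in this
order. So the two image densities $\rho$ and $\rho'$ for this itinerary have
primitives which differ by at most $C\epsilon$. (One density may be zero.) Let
$v$ be the sum of their variations. Comparing $\rho-\rho'$ with its moving
average over a length $w$ gives $\|\rho-\rho'\|_1\le wv+C\epsilon/w$ for every
$w>0$. We also have $\|\rho-\rho'\|_1\le Cv$, and so
$\|\rho-\rho'\|_1\le C\epsilon^{1/10}v^\sigma$. By (\ref{high}), the sum over
all itineraries is at most $C\epsilon^{1/10}$.

Next, take points of $W$ and $W'$ with the same itinerary and the same final
position. Neither precedes the other, so they are $O(\epsilon)$ apart. The
vertical segment joining their images is a front for the reversed motion, and
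all of it has the same reversed itinerary. Its spread grows by at least
$\Lambda^N$ on the way back. Its length is thus $O(\Lambda^{-N}\epsilon)$,
uniformly in $N$, and this is at most $\epsilon/2$ by the choice of $N$.

We now keep the common density $\min(\rho,\rho')$ on each pair of image curves,
set aside the remainders $(\rho-\rho')_\pm$, and repeat the construction on the
pairs. By (\ref{growth}), the values $Z_j$ of $Z$ for the pairs kept after $j$
rounds satisfy $Z_{j+1}\le Z_j/2+C$. The remainder of round $j$ thus has
$Z\le C$ and mass at most $C(2^{-j}\epsilon)^{1/10}$. In each of the first $k$
rounds we also discard the itineraries containing a return time greater than
$Y$, at a cost $CE$. Equation (\ref{holder}) then applies to the remainder of
round $j$ with the factor $d_{k-j}$. After finitely many rounds $g$ takes the
same constant value on both members of each pair, and the pairs cancel. This
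proves (\ref{near}).

{\em Loss of memory\/}: We claim that there are constants $i_0$ and $k_0$ such
that, for $Y\ge i_0$ and $k\ge k_0$,
\begin{equation}
d_k\le\tfrac12\bar d_k+CkE^{1-\gamma},\qquad
\bar d_k=(1-\vartheta)\sum_{j\ge0}\vartheta^jd_{k-k_0-j}.
\label{rec}
\end{equation}
Note that $\bar d_k\ge d_{k-k_0}$. Let $g=f\circ T^{kNY}$. If $|W|\le\delta$,
we apply $F^N$ once. The return times greater than $Y$ cost at most
$\min(|W|,CE)\le C|W|^\gamma E^{1-\gamma}$. The rest has $Z\le1/4$ by
(\ref{growth}), and contributes at most $\frac12d_{k-1}|W|^\gamma$.

For longer curves it is enough to show, for any given $\zeta>0$, that
\begin{equation}
\Bigl|\int_Wg\,dr\Bigr|\le C\zeta\,\bar d_k+C_\zeta kE .
\label{long}
\end{equation}
We shall choose $\epsilon$, $i_0$ and then $t_1$ in terms of $\zeta$, and put
$k_0=2t_1+2$. A superscript $\epsilon$ will denote convolution with a smooth
even kernel of width $\epsilon$, in each rectangle of $M$ separately, the
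function being extended by zero. A translate of a curve is a curve, and apart
from end segments of length $O(\epsilon)$ it is $O(\epsilon)$-close to the
original. Take $\epsilon^{\gamma/10}=\zeta$. For $g'=f\circ T^{t'}$ with
$t'\ge(k-k_0+1)NY$ and any family $\G$, equation (\ref{near}) gives
\begin{equation}
|\G(g'-g'^{\,\epsilon})|\le CZ(\G)\,(\zeta\bar d_k+kE).
\label{smooth}
\end{equation}
Slicing the kernel into segments of slope $s_0$ shows also that
$g'^{\,\epsilon}$ and its gradient are bounded by $C_\epsilon\bar d_k$.

By (\ref{smooth}) we may replace $\int_Wg\,dr$ by
$\int_Wg^\epsilon dr=\G(g)$, where $\G$ is an average of translates of $W$. It
has $Z(\G)\le2$, and its density lies in a compact subset of $L^1(\mu)$ which
depends only on $\epsilon$. Choose $t$ as in (\ref{stop}), and put
$g_i=f\circ T^{kNY-t-i}$. The $\G^t_i$ with $i>Y$ have total mass at most
$Ct_1E$, so that
\[
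\G(g)=\sum_{i\le Y}\G^t_i(g_i)+O(t_1E).
\]
Since $T$ is mixing, $\G_i^t(\phi)\to|\G|\,\mu_i(\phi)$ for each $i$ as
$t\to\infty$. By compactness, this is uniform in $W$ and in functions $\phi$ of
bounded Lipschitz norm. We can thus fix $i_0\ge\nu_0$ so that, for large $t_1$,
the terms with $i>i_0$ have total mass at most $\zeta^{1/\gamma}$. By
(\ref{holder}) and (\ref{stop}) they contribute at most $C\zeta\bar d_k$. In
the terms with $i\le i_0$ we make the successive replacements
\[
\G_i^t(g_i)\ \to\ \G_i^t(g_i^\epsilon)\ \to\ |\G|\,\mu_i(g_i^\epsilon)
\ \to\ |\G|\,\mu_i(g_i).
\]
The first and third cost $C(\zeta\bar d_k+kE)$ in all, by (\ref{smooth}),
(\ref{stop}) and (\ref{mui}). The second costs at most $\zeta\bar d_k$ when
$t_1$ is large. The resulting sum vanishes by (\ref{zero}). This proves
(\ref{long}), and (\ref{rec}) follows on taking $C\zeta\le\delta^\gamma/2$.

Choose $c>0$ so small that $(1-\vartheta)e^{ck_0}\le2(1-\vartheta e^c)$.
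Induction in (\ref{rec}) then yields $d_k\le Ce^{-ck}+CkE^{1-\gamma}$. For Law
A we take $Y=i_0$, so that $E=0$. For Law B we take
$Y=\lfloor t/\ln^2t\rfloor$ and use (\ref{tail}), noting that
$5.9(1-\gamma)>5.5$. The results are
\begin{equation}
D(t)\le Ce^{-ct}\quad\text{(Law A)},\qquad\qquad
D(t)\le C\,t^{-5.5}\quad\text{(Law B)}.
\label{D}
\end{equation}

{\em The exponential law\/}: The families $\mu_i$, started at the times
$i<\nu_0$, together represent $\mu$. By the argument for (\ref{stop}), there
are arbitrarily large $t$ at which they can be stopped with total $Z\le C$.
Each resulting curve has a definite itinerary $\omega$ over the times
$0,\ldots,t$. For any choice of test functions $f_\omega$, equation
(\ref{holder}) gives
\[
\sum_\omega\Bigl|\int_\omega f_\omega\circ T^{t+n}d\mu\Bigr|\le C\,D(n-\nu_0).
\]
We use stationarity and let $t\to\infty$. This bounds the analogue of
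$\Delta(n)$ for the full itinerary by $Ce^{-cn}$, and (\ref{lawA}) follows.

If two points $z$ and $z'$ share their itinerary from time $-n$ to time $n$,
the segment joining them is a front for one direction of time. Its total
spread is at least $c|z-z'|^2$ by (\ref{curv}). After $n$ collisions this has
grown by at least $\Lambda^{n/\nu_0-2}$ and is still bounded. Hence
$|z-z'|\le Ce^{-cn}$. A H\"older function is therefore exponentially close to a
function of the itinerary between $-n/3$ and $n/3$. The correlations of such
functions at time $n$ are exponentially small by the bound just proved. This
completes the proof of Law A.

{\em The power law\/}: We split the integral in (\ref{P}) according to the time
$i\ge0$ of the first visit to $M$. The face $S_0$ is a test function, and the
initial face is constant on each curve of $\mu_i$. By (\ref{mui}),
(\ref{holder}) and (\ref{D}), the terms with $i\le n-n^{0.95}$ add up to
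$O(n^{-5.225})$.

An orbit with $i>n$ begins a run of $n/m+O(1)$ flights. By (\ref{runs}), the
measure of these orbits is asymptotic to a constant times $n^{-5}$. It follows
that the orbits with $n-n^{0.95}<i\le n$ have measure $o(n^{-5})$, and only
those with $i>n$ remain. They are classified by the corner, by $j$, and by the
place $l=0,\ldots,m-1$ of the initial collision among the $m$ collisions at
that corner. In $n$ collisions such an orbit makes $\lfloor(n+l)/m\rfloor$
nearly flat flights, each of which multiplies the face by $(-1)^j$. There are
four corners, so (\ref{runs}) gives
\[
\int S_0S_n\,d\mu=4\sum_j\sum_{l=0}^{m-1}
(-1)^{j\lfloor(n+l)/m\rfloor}\frac{A\,(m/n)^5}{8\Omega\,\ell_jG^2}+o(n^{-5}).
\]
Inserting the value of $G$ from (\ref{map}) and dividing by two, we arrive at
(\ref{lawB}).

\section{Conclusions}
\label{concl}

We have replaced the Bernoulli property of the bouncing stick by a decay law.
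For all but a countable set of moments of inertia, and all but a discrete set
of separations $H>2L$, the observed record of heads and tails loses its memory
exponentially in total variation. This includes a uniform disc turning about a
horizontal diameter ($\kappa=L/2$) whenever $2L<H<\pi L$. When
$L/\kappa=\cot(\pi/2m)$, the exponential law proposed in \cite{bcj} fails and
is replaced by (\ref{lawB}). An arbitrarily small change in the mass
distribution of a uniform stick can thus change the form of the decay.

Several questions remain. We have not treated the excluded separations, at
which flat flights can follow one another by accident or are tangent to the
walls. We have no value for the exponential rate, since mixing entered the
proof only qualitatively. Nor do our results apply to the ellipse simulated in
\cite{bcj}, whose billiard has focusing arcs in place of corners.

\section{Appendix}

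Here we prove (\ref{onestep}) and (\ref{data}). On a piece $V$ of $F$ we number
the collisions $0,\ldots,\nu$. All the $r_i$ are monotone on $V$, as are the
$\varphi_i$ with $i\ge1$, and $|d\tau_i|\le|dr_{i-1}|+|dr_i|$. So
$\Var\tau_i\le C$. On a curve we also have $\Var(q_0/\alpha_0)\le C$. We first
show that, for each $i\ge1$,
\begin{equation}
\Var(1+R_i)^{-\sigma}\le C .
\label{single}
\end{equation}
For $i=\nu$ this holds because $R^{-\sigma}=(\cos\varphi/2K)^\sigma$ has
bounded variation. In a cluster it holds where $\cos\varphi\ge c_0$, since $R$
is a Lipschitz function of $(r,\varphi)$ there.

There remain at most two intervals on which $\cos\varphi<c_0$. By section
\ref{corners}, the earlier collisions of the cluster then have bounded $R$, so
that $B\le C$. Equations (\ref{slope}) and (\ref{curv}) give
\[
\Bigl|\frac{d\ln\cos\varphi}{d\xi}\Bigr|\le\frac R2+C,\qquad
\frac{d\ln K}{d\xi}\ge\frac1{2\xi}.
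\]
Wherever $R$ decreases with $\xi$ we must therefore have $1+R\ge c/\xi$. Since
always $R\ge c\,\xi/\cos\varphi$, it follows that $(1+R)^2\ge c/\cos\varphi$ at
such points. The increase of $(1+R)^{-\sigma}$ there is at most
\[
(1+R)^{-\sigma}\,\frac{|d\cos\varphi|}{\cos\varphi}\le
C(\cos\varphi)^{\sigma/2-1}|d\cos\varphi| ,
\]
which has a bounded integral. A bounded function whose total increase is
bounded has bounded variation. This proves (\ref{single}), and with it
(\ref{data}) for $\nu\le\nu_0$. We now distinguish three kinds of piece.

{\em Case I. ($\nu\le\nu_0$, bounded flights)\/} There are boundedly many such
pieces. By (\ref{beam}), $J$ is a polynomial with positive coefficients in
$q_0/\alpha_0$, the $\tau_i$ and the $R_i$, of degree at most one in each. Only
the last collision, and one collision in each cluster, can have large $R$. Each
of these is separated from the previous one, or from the start, by a flight of
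length at least $\tau_0$. Hence $J\ge c\prod_i(1+R_i)$, and therefore
\[
|dJ^{-\sigma}|\le C\Bigl(|d(q_0/\alpha_0)|+\sum_i|d\tau_i|
+\sum_i|d(1+R_i)^{-\sigma}|\Bigr).
\]
By (\ref{single}) each piece makes a bounded contribution to (\ref{onestep}).

{\em Case II. (one long flight)\/} Long flights do not begin or end in a
cluster, so $\nu=1$. For each large integer $n$ there are boundedly many pieces
with $\tau=n+O(1)$. The ray has slope $O(1/n)$ and clears the hill before the
one which it hits. It therefore lands within $O(n^{-1/2})$ of a summit, with
$\cos\varphi=O(n^{-1/2})$. In
\[
J^{-\sigma}=R^{-\sigma}\,(R^{-1}+\tau+q_0/\alpha_0)^{-\sigma}
\]
the first factor has supremum and variation $O(n^{-\sigma/2})$, and the second
$O(n^{-\sigma})$. These pieces contribute at most $C\sum_nn^{-1.35}$.

{\em Case III. ($\nu>\nu_0$)\/} This occurs only for Law B, and the orbit
contains a run. Since $p$ changes sign at most once, there are at most $C\nu$
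pieces with a given $\nu$. For $0<i<\nu$ put $i_*=\min(i,\nu-i)$. These
collisions are uniformly transversal, and $\xi_i\le Ci_*^{-2}$ by
(\ref{apriori}). Hence $\Var R_i$ and $\Var\tau_i$ are $O(i_*^{-2})$, which
completes the proof of (\ref{data}).

At any stage of the orbit we may write $J\alpha_0=eq+e'\alpha$, where
$e,e'\ge0$ depend only on what follows. Reading (\ref{beam}) backward shows
that $e'/e$ is at most $1/R_\nu$ plus the length still to be travelled.
Reading it forward shows that $q/\alpha$ is at most $q_0/\alpha_0$ plus the
length already travelled. Thus
\[
\frac{\partial\ln J}{\partial R_i}=\frac{e'q}{eq+e'\alpha}\le
\min\Bigl(\frac q\alpha,\frac{e'}e\Bigr)\le Ci_*,\qquad
\frac{\partial\ln J}{\partial R_\nu}\le\frac1{R_\nu}.
\]
The derivative of $\ln J$ with respect to a flight length, or to
$q_0/\alpha_0$, is at most the value of $B$ at the next collision, which is
bounded. By (\ref{expand}), $J\ge cR_\nu\nu^{3.9}$. Collecting these bounds and
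using $\Var R_\nu^{-\sigma}\le C$, we find
\[
\Var(1_VJ^{-\sigma})\le C\nu^{-3.9\sigma}\Bigl(1+\sum_ii_*^{-1}\Bigr)
\le C\nu^{-3.51}\ln\nu .
\]
These pieces contribute at most $C\sum_\nu\nu^{-1.51}\ln\nu$, and
(\ref{onestep}) is proved.

\end{document}
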